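\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathbb{D}}
\newcommand\E{\mathbb{E}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\begin{document}
\title{Tube-volume optimal designs in polynomial and Fourier regressions
of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical value of a simultaneous confidence band is governed, through the
volume-of-tubes formula, by the length of a spherical curve that depends on the
design. Kuriki and Wynn minimized this length for polynomial and Fourier
regressions with three coefficients and left the general case open.
We solve the problem for any number $n$ of coefficients. On the line and on the
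circle the minimum is $\pi\sqrt{(n^2-1)/3}$, and the optimal information matrices
form the M\"obius orbit of that of the uniform design. The proof represents a
point of the moment cone by a finite Blaschke product and applies the hyperbolic
isoperimetric inequality. We show further that the same designs minimize the
exact critical value at all sufficiently high confidence levels. On an interval
or a half-line the infimum is $(n-1)\pi/2$, and it is not attained for $n\ge3$.
As a by-product, a standard Gaussian combination of the orthonormal polynomials
of degrees $0,\ldots,d$ of any measure on the line has on average at least
$\sqrt{d(d+2)/3}$ real zeros. This is sharp for every $d$.

\smallskip\noindent
\textit{Key words:} Blaschke product, isoperimetric inequality, moment cone,
random orthogonal polynomial, simultaneous confidence band,
volume-of-tubes method.
\end{abstract}

\section{Introduction}
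\label{sec:intro}

Suppose that $N$ observations follow a polynomial regression with $n\ge2$
coefficients,
\[
 y_h=c^\top\psi(t_h)+\varepsilon_h,\qquad
 \psi(t)=(1,t,\ldots,t^{n-1})^\top,\qquad t_h\in T,
\]
with independent $N(0,\sigma^2)$ errors and known $\sigma^2$. The region $T$ is
$[a,b]$, $[a,\infty)$ or $\R$. A design is a probability measure $\mu$ on $T$
with at least $n$ support points and finite moments up to order $2n-2$. It stands
for the empirical distribution of the $t_h$. Its information matrix
$M=\int\psi\psi^\top d\mu$ is a positive definite Hankel matrix.

Let $\widehat c$ be the least squares estimator. The simultaneous band
\[
 \widehat c^\top\psi(t)\pm q\,\sigma\sqrt{\psi(t)^\top M^{-1}\psi(t)/N},
 \qquad t\in T,
\]
fails to cover the regression curve with probability
\[
 p(M,q)=\Pr\Bigl(\sup_{t\in T}|\xi^\top\gamma(t)|>q\Bigr),\qquad
 \gamma(t)=\frac{M^{-1/2}\psi(t)}{\|M^{-1/2}\psi(t)\|},
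\]
where $\xi\sim N_n(0,I)$. The volume-of-tubes method \citep{Hotelling,Naiman}
gives
\begin{equation}
\label{naiman}
 p(M,q)\le\frac{L_T(M)}{\pi}e^{-q^2/2}+\Pr(|\xi_1|>q),\qquad
 L_T(M)=\int_T\|\gamma'(t)\|\,dt .
\end{equation}
We write $L=L_\R$.

\citet{KW} call a design \emph{tube-volume optimal} if it minimizes this length.
(Their criterion is $2L$, the length of $\gamma$ and $-\gamma$ together.) They
reduced the problem for Fourier regression on the circle, and for weighted
polynomial regression on the line, to the minimization of $L$ over positive
definite Hankel matrices. They also found that $L$ is invariant under the
M\"obius group. For $n=3$, where $L$ is an elliptic integral, they proved that
the minimizers form the orbit containing the $D$-optimal design, which on the
circle is the uniform one. The conjecture that this holds for every $n$ has, to
our knowledge, remained open for all $n\ge4$. The criterion is not convex, so the
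equivalence theorems of optimal design do not decide it.

Our main result (Proposition~\ref{prop:main}) proves the conjecture. Every
positive definite Hankel matrix of order $n$ satisfies
\begin{equation}
\label{main}
 L(M)\ \ge\ \ell_n:=\pi\sqrt{\frac{n^2-1}{3}},
\end{equation}
with equality exactly on that orbit. We also go beyond the approximation
(\ref{naiman}): for all large $q$, the same matrices are the only minimizers of
the exact probability $p(M,q)$ (Proposition~\ref{prop:exact}).

The length has a second meaning. By the formula of \citet{EK},
\begin{equation}
\label{ek}
 L_T(M)/\pi=\E\,\#\{t\in T\mid \xi^\top\gamma(t)=0\};
\end{equation}
in particular $L(M)\le(n-1)\pi$. The right-hand side is the mean number of zeros
of a Gaussian combination of the orthonormal polynomials of $\mu$. It is
asymptotic to $n/\sqrt3$ for the Legendre weight \citep{Das}, and for a wide
class of weights subject to regularity conditions \citep{LPX}. Inequality
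(\ref{main}) gives the sharp lower bound in each degree, with no regularity
condition.

We start from the device used by \citet{KK} to find the null distribution of the
likelihood ratio test for positivity of a polynomial. They represent a point of
the moment cone by finitely many nodes and weights, as in the theory of
Tchebycheff systems \citep{KS}, and compute the volumes in the tube formula in
these coordinates. In their problem the design is fixed. In ours, as in that of
\citet{KW}, the point of the moment cone is the design itself. Its nodes and
weights define a rational self-map of the hyperbolic plane, and $L(M)$ turns out
to measure the growth of the regions on which this map contracts by a given
factor. The isoperimetric inequality controls that growth sharply.

The rest of the paper has three parts. Section~\ref{sec:cone} expresses the
curve and its length in the coordinates of the moment cone.
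Section~\ref{sec:min} proves (\ref{main}), lists the optimal designs, and treats
$T=[a,b]$ and $[a,\infty)$, where the answer is different.
Section~\ref{sec:exact} deals with exact critical values and ends with an example.

Fourier regression needs no separate theory. Let $n=2m+1$ and
\[
 f(\theta)=(1,\cos\theta,\sin\theta,\ldots,\cos m\theta,\sin m\theta)^\top.
\]
With $t=\tan(\theta/2)$ we have $f(\theta)=(1+t^2)^{-m}C\psi(t)$ for an
invertible matrix $C$. A nonsingular information matrix for $f$ is therefore
$CMC^\top$ with $M$ positive definite and Hankel, and its spherical curve is
congruent to that of $M$. A known variance function in polynomial regression also
leaves the information matrix Hankel.

\section{The tube volume on the moment cone}
\label{sec:cone}

\subsection{Representation by nodes and weights}

Positive definite Hankel matrices form the interior of the moment cone of
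$1,t,\ldots,t^{2n-2}$ on $\R$. The following representation is classical
\citep{KS}. We include a proof of the form that we need.

\begin{prop}
\label{prop:rep}
Every positive definite Hankel matrix of order $n$ can be written as
\begin{equation}
\label{rep}
 M=\sum_{j=1}^n w_j\psi(\tau_j)\psi(\tau_j)^\top,\qquad
 w_j>0,\quad \tau_1<\cdots<\tau_n .
\end{equation}
If $M$ comes from a design on $T$, the nodes $\tau_j$ can be taken in $T$.
\end{prop}

\begin{proof}
Write $M=(m_{j+k})_{0\le j,k<n}$, choose a real number $m_{2n-1}$, and define a
linear functional by $\Lambda(t^k)=m_k$. Give the polynomials of degree less than
$n$ the inner product $\langle f,g\rangle=\Lambda(fg)$, and define a self-adjoint
operator $J$ by $\langle Jf,g\rangle=\Lambda(tfg)$. Since $Jf=tf$ for
$\deg f\le n-2$, we have $f(J)1=f$ for $\deg f<n$. Thus $1$ is a cyclic vector.
By the spectral theorem, $J$ has $n$ distinct eigenvalues $\tau_j$, and
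$\langle f,g\rangle=\sum_jw_jf(\tau_j)g(\tau_j)$ with $w_j>0$.

For a design on $[a,b]$, let $m_{2n-1}$ be its moment of order $2n-1$. Then
$a\le J\le b$. For a design on $[a,\infty)$, the form $\Lambda((t-a)f^2)$ is
positive definite on $\deg f\le n-2$. It becomes so on $\deg f\le n-1$ when
$m_{2n-1}$ is large enough, and then $J\ge a$.
\end{proof}

\subsection{The length as a Schwarzian integral}

Given (\ref{rep}), put $\omega(t)=\prod_j(t-\tau_j)$ and
$\lambda_j=w_j^{-1/2}|\omega'(\tau_j)|^{-1}$, and define
\begin{equation}
\label{R}
 v(z)=\Bigl(\frac{\lambda_j}{z-\tau_j}\Bigr)_{1\le j\le n},\qquad
 R(z)=\sum_{j=1}^n\frac{\lambda_j^2}{\tau_j-z}.
\end{equation}
Every choice of distinct nodes and positive $\lambda_j$ occurs. Multiplying all
the $\lambda_j$ by one constant only rescales $M$ and does not change $\gamma$.

The rational function $R$ has degree $n$, is real on the real line, and maps the
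upper half-plane into itself. With $\kappa(z)=(z-i)/(z+i)$, the map
$B=\kappa\circ R\circ\kappa^{-1}$ is therefore a Blaschke product of degree $n$
on the unit disc $\D$:
\[
 B(z)=e^{i\phi}\prod_{j=1}^n\frac{z-z_j}{1-\bar z_jz},\qquad z_j\in\D.
\]
Such a product has exactly $n-1$ critical points in $\D$, counted with
multiplicity, and its argument has positive derivative along the unit circle
\citep{GMR}. Two Blaschke products will be called \emph{equivalent} if they
differ by composition on both sides with automorphisms of $\D$.

Let $S_f=f'''/f'-\frac32(f''/f')^2$ be the Schwarzian derivative, and put
\[
 L(B)=\int_{|z|=1}\sqrt{|S_B(z)|/6}\;|dz|.
\]
The rule $S_{f\circ h}=(S_f\circ h)h'^2+S_h$, with $S_h=0$ for M\"obius maps,
shows that equivalent products have the same $L(B)$. The Schwarzian formula in
the next proposition is known in the setting of zeros of Gaussian functions
\citep{AMO}.

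\begin{prop}
\label{prop:curve}
(a) After a fixed orthogonal transformation, $\gamma(t)=\pm v(t)/\|v(t)\|$ away
from the nodes. Moreover,
\begin{equation}
\label{K}
 K(s,t):=\psi(s)^\top M^{-1}\psi(t)=\omega(s)\omega(t)\frac{R(s)-R(t)}{s-t}.
\end{equation}
(b) $\|\gamma'(t)\|^2=S_R(t)/6$, and $L(M)=L(B)$.

\noindent
(c) Let $\Gamma$ be the closure of $\{\pm\gamma(t)\mid t\in\R\}$. Let
$e^{i\Phi(\theta)}$ be the value at $e^{i\theta}$ of any product equivalent to
$B$, with $\Phi$ continuous. Then $\Gamma=\{\pm x(\theta)\mid\theta\in\R\}$, where
\begin{equation}
\label{gram}
 x(\theta)^\top x(\vartheta)=
 \frac{\sin\frac12(\Phi(\theta)-\Phi(\vartheta))}
 {\sqrt{\Phi'(\theta)\Phi'(\vartheta)}\,\sin\frac12(\theta-\vartheta)} .
\end{equation}
\end{prop}

\begin{proof}
(a) By (\ref{rep}), the coordinates of $\omega(t)v(t)$ form an orthonormal basis
of the polynomials of degree less than $n$. So do those of $M^{-1/2}\psi(t)$. It
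remains to note that $v(s)^\top v(t)=(R(s)-R(t))/(s-t)$.

(b) The squared speed is the value of $\partial_s\partial_t\log K(s,t)$ at $s=t$.
By (\ref{K}) and Taylor expansion, this is
\[
 \lim_{s\to t}\Bigl\{\frac{R'(s)R'(t)}{(R(s)-R(t))^2}-\frac1{(s-t)^2}\Bigr\}
 =\frac{S_R(t)}6 .
\]
The composition rule now gives $L(M)=L(B)$.

(c) Up to a factor $\epsilon(s)\epsilon(t)$ with $\epsilon=\pm1$, the product
$\gamma(s)^\top\gamma(t)$ equals
\[
 \frac{R(s)-R(t)}{(s-t)\sqrt{R'(s)R'(t)}} .
\]
This expression is multiplicative under composition of maps. For an automorphism
of the half-plane it has the form $\epsilon(s)\epsilon(t)$. After a change of
parameter we may thus replace $R$ by the map corresponding to the equivalent
product. The substitution $t=-\cot(\theta/2)$, $R=-\cot(\Phi/2)$ gives
(\ref{gram}), the signs being absorbed into $x$. The isolated values of $\theta$
excluded on the way are filled in by continuity.
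\end{proof}

\section{Minimization of the tube volume}
\label{sec:min}

\subsection{An inequality for Blaschke products}

Let $B$ be any Blaschke product of degree $n\ge2$. We give $\D$ the metric
$2|dz|/(1-|z|^2)$ of curvature $-1$. In this subsection the length $ds$, the area
$dA$, the gradient and the Laplacian refer to this metric. Define
\[
 \rho(z)=\biggl(\frac{(1-|z|^2)\,|B'(z)|}{1-|B(z)|^2}\biggr)^2,\qquad
 g(z)=\frac{1-\rho(z)}{(1-|z|^2)^2}.
\]
Thus $\rho$ is the factor by which $B$ contracts hyperbolic area. By the
Schwarz--Pick lemma, $0\le\rho<1$.

\begin{prop}
\label{prop:rho}
The function $g$ extends to a smooth positive function on the closed disc, and
$g=|S_B|/6$ on the unit circle. Away from the critical points of $B$,
\begin{equation}
\label{pde}
 \Delta\log\rho=-2(1-\rho).
\end{equation}
\end{prop}

\begin{proof}
Fix a point of the circle. Map the source and the target to the upper half-plane
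so that this point and its image are finite, and so that the resulting map
vanishes at infinity. That map has the form $R$ in (\ref{R}). Under the change of
variable, both $g$ and $|S_B|$ transform as coefficients of $|dz|^2$, and $g$
becomes
\[
 \frac1{4(\Im z)^2}-\frac{|R'(z)|^2}{4(\Im R(z))^2}
 =\partial_z\partial_{\bar z}\log\frac{\Im R(z)}{\Im z}
 =\frac{\|v\|^2\|v'\|^2-|v^*v'|^2}{\|v\|^4}.
\]
Here we used $\Im R(z)/\Im z=\|v(z)\|^2$. The last expression is smooth away from
the poles. It is positive because $v$ and $v'$ are not proportional when $n\ge2$.
At real points it is the squared speed of $v/\|v\|$, which equals $S_R/6$.

For (\ref{pde}), use $\Delta=(1-|z|^2)^2\partial_z\partial_{\bar z}$, the
harmonicity of $\log|B'|$, and the identity
$\partial_z\partial_{\bar z}\log(1-|f|^2)=-|f'|^2/(1-|f|^2)^2$ for $f(z)=z$ and
$f=B$.
\end{proof}

For $0<r<1$, the set $\Omega_r=\{\rho<r\}$ is relatively compact in $\D$. Let
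$A(r)$ be its area and $P(r)$ its perimeter. We use the hyperbolic isoperimetric
inequality \citep[see][]{Osserman}: a bounded open set with smooth boundary
satisfies
\begin{equation}
\label{iso}
 P^2\ge A^2+4\pi A,
\end{equation}
with equality only for a disc.

Equation (\ref{pde}) is the hyperbolic vortex equation of \citet{Witten}.
Applying an isoperimetric inequality to the level sets of a solution is a
standard technique for equations of Liouville type \citep{Bandle,CL}. What we add
is the monotone quantity (\ref{H}) and the identification of its limit with the
tube volume.

\begin{prop}
\label{prop:blaschke}
For every Blaschke product of degree $n\ge2$,
\begin{equation}
\label{deficit}
 12\bigl\{L(B)^2-\ell_n^2\bigr\}\ \ge\
 \int_0^1\bigl\{P(r)^2-A(r)^2-4\pi A(r)\bigr\}\,dr\ \ge\ 0 .
\end{equation}
Moreover, $L(B)=\ell_n$ if and only if $B$ is equivalent to $z^n$.
\end{prop}

\begin{proof}
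Put $F(r)=\int_{\{\rho\ge r\}}(1-\rho)\,dA$. This is finite, since
$(1-\rho)\,dA$ is $4g$ times Lebesgue measure. Define
\begin{equation}
\label{H}
 H(r)=(1-r)(A^2+4\pi A)+2AF+F^2+4\pi F .
\end{equation}
We show that $H$ is nondecreasing and compute its limits at $0$ and $1$.

(i) \emph{Monotonicity.} The function $\rho$ is a nonconstant rational function
of $\Re z$ and $\Im z$. Its level sets are therefore null sets. Its critical
values form a semialgebraic null set, and so are finite in number. Hence $A$ and
$F$ are continuous on $(0,1)$ and continuously differentiable off a finite set.
At a regular value, the coarea formula gives
\[
 A'(r)=\int_{\{\rho=r\}}\frac{ds}{|\nabla\rho|},\qquad F'(r)=-(1-r)A'(r).
\]

Next integrate (\ref{pde}) over $\{\rho>r\}$. The flux of a gradient is
conformally invariant, so it can be computed in the Euclidean metric. There is no
flux through the unit circle, because $\rho=1-(1-|z|^2)^2g$. We obtain
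\[
 \int_{\{\rho=r\}}|\nabla\rho|\,ds=2rF(r).
\]
The Cauchy--Schwarz inequality now gives $P^2\le2rFA'$. Therefore
\begin{align}
 H'&=-(A^2+4\pi A)+(1-r)(2A+4\pi)A'+2FA'+(2A+2F+4\pi)F'\nonumber\\
   &=2rFA'-(A^2+4\pi A)\ \ge\ P^2-A^2-4\pi A\ \ge\ 0. \label{Hprime}
\end{align}

(ii) \emph{The limit at $0$.} Near a zero $z_0$ of $B'$ of order $k$, the
function $\log\rho-2k\log|z-z_0|$ is smooth. Integrate (\ref{pde}) over $\D$ with
small discs around these zeros removed, and let the discs shrink. This gives
$2F(0+)=4\pi\sum k$, that is,
\begin{equation}
\label{total}
 F(0+)=\int_\D(1-\rho)\,dA=2\pi(n-1).
\end{equation}
Since $A(0+)=0$, it follows that $H(0+)=4\pi^2(n^2-1)=12\ell_n^2$.

(iii) \emph{The limit at $1$.} Let $\delta=1-r$. Use the coordinates
$\theta=\arg z$ and $u=(1-|z|^2)/\sqrt\delta$. Then $1-\rho=\delta u^2g$ and
$dA=2\delta^{-1/2}u^{-2}\,du\,d\theta$, so that
\begin{align*}
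 \delta^{1/2}A(r)&=2\int_0^{2\pi}\!\!\int_0^{\delta^{-1/2}}
     1_{\{u^2g>1\}}\,u^{-2}\,du\,d\theta,\\
 \delta^{-1/2}F(r)&=2\int_0^{2\pi}\!\!\int_0^{\delta^{-1/2}}
     1_{\{u^2g\le1\}}\,g\,du\,d\theta .
\end{align*}
For fixed $(u,\theta)$, the value of $g$ tends to $g(e^{i\theta})$ as
$\delta\to0$. Also, $g$ lies between two positive constants. By dominated
convergence, both right-hand sides tend to
$2\int_0^{2\pi}g(e^{i\theta})^{1/2}d\theta=2L(B)$. Hence
$H(1-)=4L(B)^2+8L(B)^2=12L(B)^2$. Integrating (\ref{Hprime}) proves
(\ref{deficit}).

(iv) \emph{Equality.} If $L(B)=\ell_n$, then $\Omega_r$ is a disc for almost
every $r$. If $B$ had two distinct critical points in $\D$, then $\Omega_r$ would
be disconnected for all small $r$. So there is a single critical point, of order
$n-1$. Moving it and its image to the origin turns $B$ into $e^{i\phi}z^n$.
Conversely, $S_{z^n}=(1-n^2)/(2z^2)$ gives $L(z^n)=\ell_n$.
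\end{proof}

\subsection{Optimal designs on the line and the circle}

For $\zeta$ in the upper half-plane, let
\[
 M_\zeta=\int_\R\psi(t)\psi(t)^\top\frac{dt}{|t-\zeta|^{2n}} .
\]

\begin{prop}
\label{prop:main}
Every positive definite Hankel matrix $M$ of order $n\ge2$ satisfies
$L(M)\ge\ell_n$. Equality holds if and only if $M$ is a positive multiple of some
$M_\zeta$. In particular, the design with
\begin{equation}
\label{design}
 \tau_j=\Re\zeta+\Im\zeta\,\tan\Bigl(\phi+\frac{\pi j}n\Bigr),\qquad
 w_j\propto\cos^{2n-2}\Bigl(\phi+\frac{\pi j}n\Bigr),\qquad j=1,\ldots,n,
\end{equation}
is optimal for every $\phi$ that makes the nodes finite.
\end{prop}

\begin{proof}
The inequality follows from Propositions~\ref{prop:curve} and
\ref{prop:blaschke}.

Write $t-\zeta=|t-\zeta|e^{i\theta/2}$. As $t$ runs over $\R$, the angle $\theta$
runs over an interval of length $2\pi$, and $d\theta$ is proportional to
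$|t-\zeta|^{-2}dt$. For $0\le k<n$, put
\[
 f_k(t)=(t-\zeta)^k(t-\bar\zeta)^{n-1-k}
       =|t-\zeta|^{n-1}e^{i(k-(n-1)/2)\theta}.
\]
These polynomials are orthogonal with equal norms for $|t-\zeta|^{-2n}dt$. The
same is true for the design (\ref{design}), whose nodes are equally spaced in
$\theta$ and whose weights are proportional to $|\tau_j-\zeta|^{-(2n-2)}$. Its
information matrix is therefore a multiple of $M_\zeta$. The kernel $K$ of
$M_\zeta$ is a multiple of
\begin{equation}
\label{Kzeta}
 \sum_{k=0}^{n-1}f_k(s)\overline{f_k(t)}
 =\frac{(s-\zeta)^n(t-\bar\zeta)^n-(s-\bar\zeta)^n(t-\zeta)^n}
       {(\zeta-\bar\zeta)(s-t)} .
\end{equation}
The left-hand side shows that
$\|d\gamma/d\theta\|^2=n^{-1}\sum_k(k-\frac{n-1}2)^2=(n^2-1)/12$.
Thus $L(M_\zeta)=\ell_n$.

Conversely, suppose that $L(M)=\ell_n$. By Proposition~\ref{prop:blaschke}, $R$
is a M\"obius function of $(t-\zeta)^n/(t-\bar\zeta)^n$ for some $\zeta$. Write
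$R=\omega_1/\omega$, which is in lowest terms. Then $\omega_1$ and $\omega$ are
independent linear combinations of $(t-\zeta)^n$ and $(t-\bar\zeta)^n$. By
(\ref{K}),
\[
 K(s,t)=\frac{\omega_1(s)\omega(t)-\omega(s)\omega_1(t)}{s-t},
\]
and this is a constant multiple of (\ref{Kzeta}). Since $K$ determines $M^{-1}$,
the matrix $M$ is a multiple of $M_\zeta$.
\end{proof}

\begin{prop}
\label{prop:cor}
(a) In Fourier regression with $n=2m+1$ coefficients, a design is tube-volume
optimal if and only if it has the same information matrix as the density
proportional to $|e^{i\theta}-z_0|^{-2n}$, for some $z_0\in\D$. In particular,
any $N\ge n$ equally spaced points with equal weights are optimal.

\noindent
(b) Let $d\ge1$, and let $\mu$ be a measure on $\R$ with at least $d+1$ support
points and finite moments up to order $2d$. Let $p_0,\ldots,p_d$ be its
orthonormal polynomials. For independent standard normal $\xi_0,\ldots,\xi_d$,
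\[
 \E\,\#\Bigl\{t\in\R\Bigm|\sum_{k=0}^d\xi_kp_k(t)=0\Bigr\}
 \ \ge\ \sqrt{\frac{d(d+2)}3}.
\]
Equality holds for $\mu(dt)=(1+t^2)^{-d-1}dt$.
\end{prop}

\begin{proof}
(a) Under $t=\tan(\theta/2)$, the matrix $M_\zeta$ corresponds to the measure
$(1+t^2)^{n-1}|t-\zeta|^{-2n}dt$. This is proportional to
$|e^{i\theta}-z_0|^{-2n}d\theta$ with $z_0=(1+i\zeta)/(1-i\zeta)$. The uniform
density is the case $z_0=0$, and $N\ge n$ equally spaced points reproduce its
trigonometric moments up to order $n-1$.

(b) Apply (\ref{ek}) and Proposition~\ref{prop:main} with $n=d+1$.
\end{proof}

\subsection{Intervals and half-lines}

When both the design and the band are confined to a proper subinterval of $\R$,
the criterion degenerates.

\begin{prop}
\label{prop:interval}
Let $T=[a,b]$ or $[a,\infty)$, and let $n\ge3$. The infimum of $L_T(M)$ over
designs on $T$ is $(n-1)\pi/2$. No design attains it.
\end{prop}

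\begin{proof}
Take the nodes of (\ref{rep}) in $T$. The vectors
$\gamma(\tau_1),\ldots,\gamma(\tau_n)$ are orthonormal, so
$L_T(M)\ge(n-1)\pi/2$. Equality would make $\gamma([\tau_1,\tau_2])$ an arc of a
great circle. This is impossible, because that arc spans $\R^n$.

For the opposite bound, let $\tau_j=\delta^{-j}$ and $\lambda_j=\delta^{-j/2}$
with $\delta>0$ small. Affine changes of $t$ preserve lengths, and
$[0,\tau_n]\subset[0,\infty)$. It therefore suffices to show that the length over
$[0,\infty)$ is at most $(n-1)\pi/2+O(\delta^{1/2})$. From (\ref{R}),
\begin{align*}
 |v_k(t)|&\le\delta^{1/2}|v_j(t)| &&(k<j,\ t>\tau_j),\\
 |v_k(t)|&\le2\delta^{1/2}|v_{j+1}(t)| &&(k>j+1,\ 0\le t<\tau_{j+1}).
\end{align*}
On $(\tau_j,\tau_{j+1})$, the coordinates $\gamma_k$ with $k\ne j,j+1$ are thus
$O(\delta^{1/2})$. Each $\gamma_k^2$ is a rational function of degree at most
$2n-2$, so $\gamma_k$ has a bounded number of monotone pieces. The total
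variations of these coordinates are therefore $O(\delta^{1/2})$, and so is that
of $(\gamma_j^2+\gamma_{j+1}^2)^{1/2}$. The polar angle of
$(\gamma_j,\gamma_{j+1})$ moves monotonically through $\pi/2$, because
$v_{j+1}/v_j$ is a M\"obius function with a zero at $\tau_j$ and a pole at
$\tau_{j+1}$. Hence this piece has length at most $\pi/2+O(\delta^{1/2})$.

On $[0,\tau_1)$ and on $(\tau_n,\infty)$, all coordinates but one are
$O(\delta^{1/2})$. The same argument bounds these two lengths by
$O(\delta^{1/2})$.
\end{proof}

\section{Exact critical values}
\label{sec:exact}

In this section $T=\R$ and $n\ge3$. To pass from $L(M)$ to $p(M,q)$, we must
control the error of the tube approximation in two places: near the boundary of
the moment cone, and near the optimal orbit, where the differences in length are
small.

\subsection{A lower bound uniform in the design}

\begin{prop}
\label{prop:uniform}
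With the infimum taken over all positive definite Hankel matrices of order $n$,
\[
 \liminf_{q\to\infty}\ \inf_M\bigl\{\pi e^{q^2/2}p(M,q)-L(M)\bigr\}\ge0 .
\]
\end{prop}

\begin{proof}
Fix a small $\eta>0$. Use the coordinates of Proposition~\ref{prop:curve}(a), and
let $s$ denote arc length. Cut $\R$ into open intervals on each of which
\begin{itemize}
\item one index $j$ maximizes $|\gamma_j|$ throughout;
\item one index $k$ maximizes $|d(\gamma_k/\gamma_j)/ds|$ throughout;
\item every coordinate of $d\gamma/ds$ varies by at most $\eta$;
\item the length of the curve is at most $\eta$.
\end{itemize}
The cuts for the first three conditions are zeros of a bounded number of
polynomials of bounded degree. Since also $L(M)\le(n-1)\pi$, the number of
intervals can be bounded by some $J=J(n,\eta)$. Remove a piece of length $\eta/J$
from both ends of each arc, discarding arcs that are too short. The remaining
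arcs have total length at least $L(M)-2\eta$.

We first show that these arcs and their negatives are separated from each other
by a distance $\delta=\delta(n,\eta)>0$. Let $I$ be one of the intervals, with
indices $j$ and $k$, and put $h=v_k/v_j$. On $I$ we have
$|\gamma_j|\ge n^{-1/2}$. The central projection $x\mapsto x/x_j$ of the sphere
does not decrease lengths, so $|dh/ds|\ge n^{-1/2}$ on $I$. Now $h$ is a M\"obius
function of $t$ and is therefore injective. If $t$ lies in the retained part of
$I$ and $t'\notin I$, it follows that
\[
 |h(t)-h(t')|\ge\eta/(J\sqrt n).
\]
The function $x_k/x_j$ is even, and it is Lipschitz on the part of the sphere
where $|x_j|\ge\frac12n^{-1/2}$. This bounds $\|\gamma(t)\pm\gamma(t')\|$ from
below when $|\gamma_j(t')|\ge\frac12n^{-1/2}$. Otherwise the $j$th coordinates
alone give a bound. An arc is separated from its own negative because it is short.

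If $\xi^\top x$ exceeds $q$ on two of these arcs, then
$\|\xi\|>q/\sqrt{1-\delta^2/4}$. This event has probability $o(e^{-q^2/2})$ and
does not depend on $M$.

Next take a single arc, of length $l$. Its endpoints are at an angle
$l'\ge(1-n\eta^2/2)\,l$, by the condition on the tangent. Project onto the plane
that they span. The projection of $\xi$ has a uniform polar angle, which falls
between the endpoints with probability $l'/(2\pi)$. Given such an angle, choose a
point $x$ of the arc whose projection has the same angle. That projection has
length $r\ge\cos\eta$. The radial part of the projection of $\xi$ has density
$ye^{-y^2/2}$ on $y>0$. Hence, with $Z_1,Z_2$ independent standard normal, the
conditional probability of $\xi^\top x>q$ is
\begin{align*}
 \sqrt{2\pi}\,\E\bigl[Z_1^+1_{\{rZ_1+\sqrt{1-r^2}Z_2>q\}}\bigr]
 &\ge\sqrt{2\pi}\,\E\bigl[Z_11_{\{rZ_1+\sqrt{1-r^2}Z_2>q\}}\bigr]\\
 &=re^{-q^2/2}.
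\end{align*}
Bonferroni's inequality, applied to the at most $2J$ arcs, gives
\[
 \pi e^{q^2/2}p(M,q)\ge(L(M)-2\eta)(1-n\eta^2/2)\cos\eta-o(1)
\]
uniformly in $M$. Since $L(M)$ is bounded, letting $\eta\to0$ completes the proof.
\end{proof}

\subsection{Designs of nearly minimal length}

For small $\beta=(\beta_2,\ldots,\beta_{n-1})\in\mathbb{C}^{n-2}$, define the
Blaschke product
\begin{equation}
\label{slice}
 B_\beta(z)=\frac{z^n+\sum_k\bar\beta_kz^{n-k}}{1+\sum_k\beta_kz^k}.
\end{equation}

\begin{prop}
\label{prop:stable}
(a) There is $c_n>0$ such that $L(B_\beta)\ge\ell_n+c_n\|\beta\|^2$ for all small
$\beta$.

\noindent
(b) Let $B^{(m)}$ be Blaschke products of degree $n$ with $L(B^{(m)})\to\ell_n$.
Along a subsequence, $B^{(m)}$ is equivalent to $B_{\beta^{(m)}}$ with
$\beta^{(m)}\to0$.
\end{prop}

\begin{proof}
(a) Write $B_\beta(e^{i\theta})=e^{i\Phi(\theta)}$ and $\Phi'=n(1+f)$. Then $f$
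has mean zero, and in every $C^r$ norm
\[
 f=-\frac2n\Re\sum_kk\beta_ke^{ik\theta}+O(\|\beta\|^2).
\]
The composition rule for the Schwarzian gives, on the unit circle,
\begin{align*}
 -2z^2S_{B_\beta}&=\Phi'^2-1+2S_\Phi\\
 &=(n^2-1)+2(n^2f+f'')+(n^2f^2-2ff''-3f'^2)+O(\|\beta\|^3).
\end{align*}
Expand the square root and integrate. In terms of the Fourier coefficients
$\widehat f_k$, the result is
\begin{align*}
 \frac{L(B_\beta)}{\ell_n}
 &=1+\sum_{k\ne0}\Bigl\{\frac{n^2-k^2}{2(n^2-1)}
      -\frac{(n^2-k^2)^2}{2(n^2-1)^2}\Bigr\}|\widehat f_k|^2+O(\|\beta\|^3)\\
 &=1+\sum_{k\ne0}\frac{(n^2-k^2)(k^2-1)}{2(n^2-1)^2}\,|\widehat f_k|^2
      +O(\|\beta\|^3).
\end{align*}
The coefficients with $2\le|k|\le n-1$ are positive, and the other terms sum to
$O(\|\beta\|^4)$.

(b) We first show that the critical points stay at bounded hyperbolic distance
from each other. If $B(0)=B'(0)=0$, then $|B(z)|\le|z|^2$. Cauchy's estimate gives
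$\rho(z)\le C|z|^2$ for $|z|\le\frac12$, with an absolute constant $C$. Hence for
$r\in[\frac14,\frac12]$, a component of $\Omega_r$ containing a critical point
has area at least an absolute constant $A_0>0$. For these $r$ we also have
$A(r)\le4\pi(n-1)$, by (\ref{total}).

Take two critical points at distance $D$ and a regular value
$r\in[\frac14,\frac12]$. If they lie in the same component of $\Omega_r$, then
$P(r)\ge2D$. Otherwise, split $\Omega_r$ into two unions of components with areas
$A_1,A_2\ge A_0$. Applying (\ref{iso}) to each part gives
\[
 P^2-A^2-4\pi A\ge2\sqrt{(A_1^2+4\pi A_1)(A_2^2+4\pi A_2)}-2A_1A_2\ge8\pi A_0 .
\]
For large $D$, the integrand in (\ref{deficit}) is thus at least $8\pi A_0$ in
both cases. So $D$ stays bounded when $L(B^{(m)})\to\ell_n$.

Normalize $B^{(m)}$ so that it vanishes at $0$ together with its derivative. All
its critical points in $\D$ then lie in a fixed compact set. Along a subsequence,
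the zeros converge in the closed disc and the unimodular constants converge.
Hence $B^{(m)}$ converges locally uniformly to a nonconstant Blaschke product $B$
of degree at most $n$. By Hurwitz's theorem $B$ has $n-1$ critical points in
$\D$, so its degree is $n$. No zero has therefore escaped to the circle, and the
convergence is uniform near the closed disc. It follows that $L(B)=\ell_n$, and
Proposition~\ref{prop:blaschke} gives $B=e^{i\phi}z^n$.

Up to a unimodular factor, $B^{(m)}$ now has the form (\ref{slice}) with an
additional coefficient $\beta_1$, and all its coefficients $\beta_k$ tend to $0$.
Here $-\bar\beta_1$ is the sum of the zeros. To remove it, substitute
$(z-w)/(1-\bar wz)$ for $z$, and apply an automorphism of the target that restores
the value $0$ at the origin. The new sum of zeros is a smooth function of $w$ and
the coefficients. For $z^n$ it equals $nw+O(|w|^2)$. By the implicit function
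theorem, it vanishes for suitable $w^{(m)}\to0$.
\end{proof}

\subsection{Optimality at high confidence levels}

Write $M_*$ for $M_\zeta$ with $\zeta=i$. By (\ref{Kzeta}), all the $M_\zeta$
have congruent curves, and so the same function $p(M_\zeta,\cdot)$. Let
$q_\alpha(M)$ be the exact critical value, defined by $p(M,q_\alpha(M))=\alpha$.

\begin{prop}
\label{prop:exact}
There is $q_0=q_0(n)$ such that
\[
 p(M,q)\ge p(M_*,q)
\]
for all $q\ge q_0$ and all positive definite Hankel matrices $M$ of order $n$.
Equality holds only when $M$ is a multiple of some $M_\zeta$. Consequently, for
$0<\alpha\le p(M_*,q_0)$, the designs that minimize $q_\alpha(M)$ are exactly the
tube-volume optimal designs.
\end{prop}

\begin{proof}
(i) \emph{Comparison near the optimum.} Let $\Gamma_\beta=\{\pm x_\beta(\theta)\}$
be the set associated with $B_\beta$ by Proposition~\ref{prop:curve}(c). By
(\ref{gram}), the vectors $x_\beta(\theta_j)$ with $\Phi(\theta_j)=2\pi j$,
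$j=1,\ldots,n$, are orthonormal. In this basis the coordinates of
$x_\beta(\theta)$ are given by (\ref{gram}), and they are smooth in
$(\beta,\theta)$. Since $\psi$ embeds the projective line in projective space,
$\Gamma_\beta$ is a smooth family of closed embedded one-dimensional manifolds,
of length $2L(B_\beta)$. For small $\beta$, their tubes of some fixed positive
radius have no self-overlap.

Let $U$ be uniform on the unit sphere, and put
$Y_\beta=\max_{x\in\Gamma_\beta}U^\top x$. The formula of \citet{Hotelling} for
tubes without self-overlap gives a number $y_0<1$ such that
\begin{equation}
\label{hotelling}
 \Pr(Y_\beta>y)=\frac{L(B_\beta)}\pi(1-y^2)^{(n-2)/2}\qquad(y_0\le y\le1)
\end{equation}
for all small $\beta$. The norm and the direction of $\xi$ are independent. The
probability of noncoverage is therefore
\[
 p_\beta(q)=\int_0^1\Pr(Y_\beta>y)\,k_q(y)\,dy,
\]
where $k_q(y)=C_nq^ny^{-n-1}e^{-q^2/(2y^2)}$ is the density of $q/\|\xi\|$.

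Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,y_0]$
and to $0$ on $[y_1,\infty)$, where $y_0<y_1<1$. Put
$\Psi_q(y)=\int_0^y\chi k_q$. By (\ref{hotelling}),
\begin{equation}
\label{split}
 p_\beta(q)=L(B_\beta)\,I_q+\E\Psi_q(Y_\beta),\qquad
 I_q=\frac1\pi\int_0^1(1-\chi)(1-y^2)^{(n-2)/2}k_q\,dy .
\end{equation}
The function $\Psi_q$ is nondecreasing. As $y_1<1$, both $\Psi_q'$ and $\Psi_q''$
are uniformly $o(e^{-q^2/2})$. The case of a great circle shows that
$\int_0^1(1-y^2)^{(n-2)/2}k_q\,dy=e^{-q^2/2}$. Hence $I_q\sim e^{-q^2/2}/\pi$.

Evaluate $\pm U^\top x_\beta(\theta)$ at a sign and an angle that are maximizing
for $\beta=0$. This gives
\[
 Y_\beta\ge Y_0+l_U(\beta)-C\|\beta\|^2,
\]
where $l_U$ is real linear, with norm bounded uniformly in $U$. Monotonicity of
$\Psi_q$ and Taylor's formula yield
\[
 \E\Psi_q(Y_\beta)\ge\E\Psi_q(Y_0)+\E\bigl[\Psi_q'(Y_0)\,l_U(\beta)\bigr]
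 -o(e^{-q^2/2})\|\beta\|^2,
\]
uniformly for small $\beta$. The rotation $\beta_k\mapsto e^{ik\phi}\beta_k$
replaces $B_\beta$ by an equivalent product, and so does not change the law of
$Y_\beta$. Averaging the inequality over $\phi$ removes the linear term. Together
with (\ref{split}) and Proposition~\ref{prop:stable}(a), this gives
\begin{equation}
\label{local}
 p_\beta(q)-p_0(q)\ge\{c_n/\pi-o(1)\}\,e^{-q^2/2}\|\beta\|^2
\end{equation}
as $q\to\infty$, uniformly on a fixed neighborhood of $\beta=0$. Here
$p_0(q)=p(M_*,q)$.

(ii) \emph{Global comparison.} Suppose that there are $q_m\to\infty$ and matrices
$M^{(m)}$, none a multiple of an $M_\zeta$, with $p(M^{(m)},q_m)\le p(M_*,q_m)$.
Proposition~\ref{prop:uniform} and (\ref{naiman}) give
$\limsup_mL(M^{(m)})\le\ell_n$. Hence $L(M^{(m)})\to\ell_n$. By
Proposition~\ref{prop:stable}(b), along a subsequence the associated products are
equivalent to $B_{\beta^{(m)}}$ with $\beta^{(m)}\to0$. We have
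$\beta^{(m)}\ne0$, because $L(M^{(m)})>\ell_n$. This contradicts (\ref{local}).

The last assertion follows because $p(M,q)$ is continuous and strictly decreasing
in $q>0$.
\end{proof}

\begin{rem}
In Fourier regression, let $M_f$ be the information matrix of the basis $f$. The
function $f^\top M_f^{-1}f$ has mean $n$ under the design, and it is constant for
the uniform design. For small $\alpha$, the uniform design therefore minimizes
the maximal width of the exact band as well as its critical value.
\end{rem}

\begin{rem}
The proof gives no explicit value of $q_0$. Some restriction on $q$ is necessary
when $n$ is large, as we now show. As $q\to0$, the coverage probability is
asymptotic to $(2\pi)^{-n/2}q^nV(M)$, where $V(M)$ is the volume of
$\{x\mid\sup_t|x^\top\gamma(t)|\le1\}$.

Fix the nodes, take $\lambda_1=1$, and let the other $\lambda_j$ tend to $0$. The
curve then approaches the union of the coordinate planes $(1,j)$ uniformly. So
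$\liminf V(M)$ is at least the volume of $\{x\mid x_1^2+x_j^2\le1,\ j\ge2\}$,
which is of order $2^n/\sqrt n$.

For $M_*$, use as a basis the points of the curve at $n$ equally spaced angles.
The points at the intermediate angles form the rows of an orthogonal matrix $Q$.
Each row has two entries of modulus $1/(n\sin\frac\pi{2n})\ge2/\pi>1/2$. Let $X$
be uniform on $[-1,1]^n$, and let $W$ be the distance from $QX$ to this cube. Each
coordinate of $QX$ exceeds $1.1$ with probability bounded below, so $\E W^2$ is
at least a constant times $n$. The variance of the $1$-Lipschitz function $W$ is
bounded, by the Poincar\'e inequality on the cube. Chebyshev's inequality gives
$V(M_*)\le2^n\Pr(W=0)=O(2^n/n)$. Thus $M_*$ is not optimal for large $n$ and
small $q$.
\end{rem}

\subsection{Cubic regression: An example}

The first case not covered by \citet{KW} is $n=4$, where $\ell_4=\pi\sqrt5$.
Taking $\zeta=i$ and $\phi=\pi/8$ in (\ref{design}) gives an optimal design with
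weight $0.4975$ at each of $\pm(\sqrt2-1)$ and weight $0.0025$ at each of
$\pm(\sqrt2+1)$, to four decimals. At $\alpha=0.05$, the tube approximation
$(L/\pi)e^{-q^2/2}=\alpha$ gives $q=2.757$. Since $\pi\sqrt5\le L(M)\le3\pi$, it
gives a value between $2.757$ and $2.862$ for every design. Scheff\'e's critical
value is $3.080$.

\end{document}
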